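\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{{\bf w}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lcp}{lcp}

\title{Computing the Critical Exponent of a Morphic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schaeffer and Shallit showed how to compute the critical exponent of an
automatic sequence, and left the morphic case open. For an arbitrary morphic
sequence, we give algorithms that decide whether the critical exponent is
finite, approximate it to any precision, and compute the asymptotic critical
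exponent exactly. The critical exponent itself is found exactly whenever the
two exponents differ. Recognizing that they coincide is at least as hard as
the Positivity Problem for linear recurrences. For primitive morphic
sequences, exact computation is Turing equivalent to that problem. No oracle
is needed when the lengths of the iterates have only real characteristic
roots, as for $k$-automatic and Fibonacci-automatic sequences.
\end{abstract}

\section{Introduction}

Let $\w$ be an infinite word over a finite alphabet $\Delta$. A
\emph{repetition} of $\w$ is a pair $(p,\ell)$, with $p\ge1$, such that $\w$
has a factor of length $p+\ell$ and period $p$. Its \emph{exponent} is
$1+\ell/p$. The \emph{critical exponent} $c(\w)$ is the supremum of these
exponents. Their limit superior as $p\to\infty$ is the \emph{asymptotic
critical exponent}, written $c_2(\w)$ as in \cite{SS}. The word $\w$ is
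\emph{morphic} if $\w=h(\sigma^\omega(a_0))$ for morphisms
$\sigma:A^*\to A^*$ and $h:A^*\to\Delta^*$, which may be erasing.

\begin{example}
The Thue--Morse word $\bf t$ has $c=c_2=2$. The word $000{\bf t}$ has $c=4$
and $c_2=2$.
\end{example}

\begin{example}
The Fibonacci word is morphic but not automatic. It has
$c=c_2=(5+\sqrt5)/2$ \cite{MP}.
\end{example}

For D0L languages, where $h$ is the identity, Ehrenfeucht and Rozenberg
\cite{ER} decided whether the exponents are bounded, and Mignosi and
S\'e\'ebold \cite{MS} decided whether a given integer power occurs. Krieger
\cite{Kr} proved that a fixed point of a nonerasing morphism has an algebraic
or infinite critical exponent, and computed it under additional hypotheses.
Schaeffer and Shallit \cite{SS} proved that for $k$-automatic words both $c$
and $c_2$ are rational or infinite, and computable. They listed the extension
to morphic words as an open problem. Du, Mousavi, Schaeffer, and Shallit
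\cite[Section 3.9]{DMSS} raised the question again for Fibonacci-automatic
and Pisot-automatic words.

The method of \cite{SS} needs an automaton that adds positions, and a general
morphic word does not come with one. In this paper we treat all morphic words
by a different method. To compute an algebraic number \emph{exactly} means to
find its minimal polynomial and an isolating interval.

\begin{theorem}\label{main}
It is decidable whether a given morphic word $\w$ has finite critical
exponent. If it does, then the following hold, by algorithms uniform in $\w$.
\begin{itemize}
\item[(a)] The number $c_2(\w)$ is algebraic and can be computed exactly.
\item[(b)] Given a rational $\delta>0$, one can list the factors of exponent
greater than $c_2(\w)+\delta$, which are finite in number. Hence
$\beta$-power-freeness and $\beta^+$-power-freeness of $\w$ are decidable for
all real algebraic $\beta\ne c_2(\w)$.
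\item[(c)] The number $c(\w)$ can be computed to any given precision. There is
also a procedure that halts precisely when $c(\w)\ne c_2(\w)$, and then
returns $c(\w)$ and a factor attaining it.
\end{itemize}
\end{theorem}

So the only obstacle to exact computation is to recognize the equality
$c(\w)=c_2(\w)$. This obstacle is arithmetic. The \emph{Positivity Problem} is
the question

\medskip
\centerline{Are all the terms of a given integer linear recurrence sequence
(LRS) nonnegative?}
\medskip

\noindent As far as we know, its decidability is open. Ouaknine and Worrell
\cite{OW} showed that a solution in order $6$ would already settle open
problems in Diophantine approximation.

\begin{theorem}\label{hard}
From an integer LRS $(u_n)$ one can compute an integer $K$ and a primitive
morphism with a fixed point $\w$ such that $c_2(\w)=K+\frac12$, and such that
$c(\w)=K+\frac12$ if and only if $u_n\ge0$ for all $n$.
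\end{theorem}

Call $(\sigma,h)$ \emph{quasi-uniform} if there is a $\lambda>1$ with
$|h(\sigma^n(a))|\asymp\lambda^n$ for all $a\in A$. This holds when $\sigma$
is primitive. An LRS is \emph{simple} if it satisfies a recurrence without
repeated characteristic roots.

\begin{theorem}\label{exact}
Let $\w=h(\sigma^\omega(a_0))$.
\begin{itemize}
\item[(a)] If the sequences $|h(\sigma^n(a))|$, $a\in A$, have only real
characteristic roots, then $c(\w)$ can be computed exactly.
\item[(b)] For quasi-uniform $(\sigma,h)$, computing $c(\w)$ exactly is Turing
equivalent to the Positivity Problem.
\item[(c)] If $(\sigma,h)$ is quasi-uniform, and the sequences
$|h(\sigma^n(a))|$ are simple and have no root of unity as a characteristic
root, then an oracle for Positivity of simple LRS suffices.
\end{itemize}
\end{theorem}

Part (a) covers $k$-automatic words, Fibonacci-automatic words, and all
morphic images of fixed points of binary morphisms. Part (c) covers
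Tribonacci-automatic words and all primitive $\sigma$ with irreducible
characteristic polynomial. The recent preprints \cite{Ba,HJ} give algorithms
for Positivity of simple integer LRS of every order, and so supply the oracle
in (c). We make no other use of them.

Our main tool is Theorem~\ref{lcp}, which computes the longest common prefix
of two HD0L sequences of bounded exponent. It lets us list, in finitely many
families, the repetitions that matter for $c(\w)$.

Several ideas are borrowed. Sorting letters by growth goes back to Pansiot
\cite{Pa} and was developed by Devyatov \cite{De}. Lemma~\ref{overlap}(a) is a
Cobham-type statement, proved with return words in the spirit of Durand
\cite{Du98}. The use of a chain condition in Lemma~\ref{overlap}(b) is modeled
on Bell, Ghioca, and Tucker \cite{BGT}. The cells of Section~\ref{rows} are a
version of Solomyak's overlaps \cite{So}. Guessing an answer and verifying it
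by induction, as in Lemma~\ref{list}, is also the idea of \cite{KSS}.

\section{HD0L sequences}

A \emph{system} is a triple $(A,\sigma,h)$ as above. We write
$W_n(u)=h(\sigma^n(u))$ and call $(W_n(u))_{n\ge0}$ an \emph{HD0L sequence}.
The system and $u$ form a \emph{presentation} of it. The letters of the words
$\sigma^t(u)$, $t\ge0$, are the \emph{descendants} of $u$. HD0L sequences are
closed under reversal and termwise concatenation. If $(y_n)$ is HD0L, then so
is any solution of $x_{n+1}=y_nx_n$ or of $x_{n+1}=x_ny_n$; one new letter is
enough to present it.

A \emph{progression} is a set $n_0+P\mathbb N$ with $P\ge1$. Passing to it
replaces $(\sigma,h)$ by $(\sigma^P,h\sigma^{n_0})$, after which we often
rename the index. A statement holds \emph{on progressions} if it holds on each
of finitely many progressions that together contain all large $n$.

We use the following known results.
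\begin{itemize}
\item The Skolem--Mahler--Lech theorem \cite{Le}: the zeros of a complex LRS
form a finite set together with finitely many progressions.
\item Equality of two HD0L sequences is decidable (see \cite{Ho}).
\item Over a free group, every system of equations in finitely many unknowns
is equivalent to a finite subsystem \cite{Gu}.
\item Ultimate periodicity of a morphic word is decidable \cite{Du13}.
\end{itemize}
We also use a \emph{covering principle}. Suppose that countably many subsets
of a set $X$ are given, and that every infinite subset of $X$ has infinite
intersection with one of them. Then finitely many of them cover all but a
finite part of $X$. Indeed, otherwise we could choose distinct points, the
$j$th lying outside the first $j$ subsets.

A sequence of words is \emph{tame} if the exponents of all their factors are
less than some constant $K$. A system is tame if $(W_n(a))$ is tame for every
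$a\in A$. Our algorithms will not need to know $K$.

A \emph{growth type} is a function $g(n)=(n+1)^d\lambda^n$ with
$d\in\mathbb N$ and $\lambda>1$. Growth types are totally ordered by their
size at infinity. Let $\Gamma$ be a finite set of them. A
\emph{$\Gamma$-sequence} is an HD0L sequence with a presentation in which each
$|W_n(a)|$ is either bounded or $\asymp g(n)$ for some $g\in\Gamma$. When we
rename the index, we rescale $\Gamma$ accordingly.

A system is \emph{normal} if it satisfies these conditions for all $a\in A$:
\begin{itemize}
\item[(N1)] $W_n(a)$ is never empty, and $|W_n(a)|\sim\nu(a)g_a(n)$ for a
growth type $g_a$ and some $\nu(a)>0$;
\item[(N2)] the first and last letters of $\sigma(a)$ have growth type $g_a$;
\item[(N3)] $\sigma(a)$ and $\sigma^2(a)$ have the same first letter, the same
last letter, and the same set of letters;
\item[(N4)] the nonzero eigenvalues of the incidence matrix generate a
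torsion-free multiplicative group.
\end{itemize}
Normality survives passage to a progression. It also survives reversal, so
each result below has a mirror image.

\begin{lemma}\label{normal}
Given finitely many HD0L sequences, one can compute progressions containing
all large $n$, and on each of them do one of the following: detect that one of
the sequences is not tame, or write each sequence as a constant or as $W_n(u)$
over a common normal system. Every letter of this system is a descendant of
one of the words $u$. If we start with $\Gamma$-sequences, then all its growth
types lie in $\Gamma$.
\end{lemma}

\begin{proof}
Take the disjoint union of the presentations, and \emph{clean} it as follows.
Pass to progressions on which the zero pattern of the incidence matrix is
idempotent. Starting late enough, each $W_n(a)$ is always empty or never
empty. Delete the letters of the first kind, and those that are not
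descendants of a starting word. Every strongly connected component containing
a cycle now has a positive matrix, so $|W_n(a)|\sim\nu n^d\lambda^n$ with
$\nu>0$ and $\lambda\ge1$ (see \cite{CLR}). Starting later still, $W_n(a)$ is
constant if it is bounded.

Suppose some letter has unbounded polynomial growth, and take such a letter
$a$ in a lowest possible component. Then $\sigma(a)=\alpha a\beta$, where
$\alpha\beta$ is nonempty and consists of bounded letters. So $(W_n(a))$ is
not tame, and we stop.

Next we arrange (N2), one growth type $g$ at a time, from the largest to the
smallest. For $a$ of type $g$ write $\sigma(a)=\alpha\beta\gamma$, where
$\beta$ runs from the first letter $b$ of type $g$ to the last letter $c$ of
type $g$. Replace every such $a$, in all images and starting words, by three
letters $a^-a^0a^+$. Put $h(a^0)=h(a)$, let $h$ erase $a^\pm$, and set
$$\sigma(a^-)=\alpha b^-,\qquad \sigma(a^+)=c^+\gamma .$$
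Let $\sigma(a^0)$ be the rewritten $\beta$ without its initial $b^-$ and final
$c^+$. By induction $W_n(a)=W_n(a^-a^0a^+)$. The length of $W_n(a^\pm)$ is a
sum, over the indices below $n$, of lengths of letters of smaller type. So it
is $O(n)$, or has one of the smaller growth types already present. Thus $a^0$
has type $g$ and satisfies (N2), and larger types are unaffected. Clean again
and continue.

Finally we remove the bounded letters. Introduce letters $[zaz']$ standing for
$zW_n(a)z'$, where $a$ is unbounded and $z,z'$ are values of runs of bounded
letters in the images and starting words. The image of $[zaz']$ is
$\sigma(a)$, with each such run attached to the next letter, $z$ attached to
the first letter, and $z'$ to the last. Passing to progressions once more
gives (N3) and (N4).
\end{proof}

Here are some consequences of normality. The growth type of a word is the
largest type of its letters, and no descendant has a larger type. The
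\emph{spectrum} $\Sp(u)$ is the set of growth types of the descendants of $u$.
The lengths $|W_n(a)|$ are explicit exponential polynomials with one dominant
term. So the constants in (N1) are computable algebraic numbers, and the
convergence is effective.

The first letter $a$ of any image is \emph{prolongable}, meaning that
$\sigma(a)$ begins with $a$. The words $W_n(a)$ are then prefixes of an
infinite word $\xi_a$. Hence, for any nonempty $u$, the prefix of $W_n(u)$ of
a fixed length is eventually constant. Removing it leaves a sequence that is
eventually HD0L, since $W_{n+1}(a)=W_n(a)W_n(\gamma)$ when
$\sigma(a)=a\gamma$.

Let $\E$ be the complex span of the functions $n^j\mu^n$, where $j\ge0$ and
$\mu$ is $1$ or a nonzero eigenvalue. For large $n$, each $|W_n(u)|$ is given
by an element of $\E$. By (N4) and Skolem--Mahler--Lech, two elements of $\E$
that agree infinitely often are equal. In particular a periodic element is
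constant, and so
\begin{equation}\label{const}
\text{if $f\in\E$ and two of the shifts $f(\cdot+t)$ coincide, then $f$ is
constant.}
\end{equation}

The letters of $\sigma^t(u)$ divide $W_n(u)$ into occurrences of words
$W_{n-t}(a)$. These are its \emph{blocks} of \emph{depth} $t$ and \emph{level}
$n-t$. They form a tree, with a root standing for all of $W_n(u)$.

\begin{lemma}\label{block}
Fix a normal system and a nonempty word $u$. One can compute $C_0$ such that
every interval of length $L\ge C_0$ in any $W_n(u)$ contains a block of length
at least $L/C_0$. Given $\eps>0$, one can compute $T$ such that every block of
length at least $\eps|W_n(u)|$ has depth at most $T$ and, if $n\ge T$, has the
growth type of $u$.
\end{lemma}

\begin{proof}
Take the lowest node containing the interval. A fixed fraction of the interval
is a prefix or suffix of one of its children. By (N2), the first and last
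children of any block have at least a fixed fraction of its length. So descend
through first or last children until the block fits inside the interval. The
second statement follows from (N1).
\end{proof}

\section{Deciding whether the critical exponent is finite}

We dispose of the infinite case first.

\begin{theorem}\label{finite}
It is decidable whether a morphic word has finite critical exponent.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{normal} to the prefixes $h(\sigma^n(a_0))$ and keep one
progression. It remains to decide whether a normal system is tame.

Call a strongly connected set $H\subseteq A$ \emph{terminal} if it contains
all descendants of its letters that have the same growth type as they do. By
(N2) and (N3), each $\sigma(a)$ contains a letter of type $g_a$ from a
terminal set, and contains all of $H$ if $a\in H$. By Lemma~\ref{block}, the
letters of type at most $g$ therefore give tame sequences if each terminal $H$
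of type at most $g$ satisfies the following condition:
\begin{equation}\label{term}
|W_n(a)|/p\ \text{ is bounded, over all $n$, all $a\in H$, and all periods $p$
of $W_n(a)$.}
\end{equation}

Suppose $H$ has no descendants outside $H$. Then $\sigma$ is primitive on $H$.
Choose a prolongable $b\in H$ and test whether $\xi_b$ is ultimately periodic.
If it is, the system is not tame. If it is not, (\ref{term}) holds. To see
this, fix $t$ such that each $\sigma^t(a)$, $a\in H$, contains all two-letter
factors of $\sigma^\omega(b)$. If $|W_n(a)|/p$ is large enough, all blocks of
depth $t$ are longer than $p$. Then every factor of $\xi_b$ of length $p+1$
occurs in $W_n(a)$, and $\xi_b$ has period $p$.

We claim that the system is tame if none of these tests finds a periodic word.
Use induction on the growth type, and let $H$ be a terminal set with
descendants outside $H$. Let $g'$ be the largest type of those descendants. By
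(N2), a maximal run of letters outside $H$ in $\sigma^t(a)$, $a\in H$, has the
form $\sigma^s(e)$, where $e$ is such a run in the image of a letter of $H$.
By induction there is a $K'$ such that all the words $W_n(e)$ are
$K'$-power-free.

If all $W_n(a)$ with $a\in H$ are $K'$-power-free, we are done. Otherwise, for
some $j$, every $W_j(a)$ with $a\in H$ contains a $K'$th power. A
$K'$-power-free factor of $W_n(a)$ contains no such block, so it has length
$O(g'(n))$. On the other hand, $W_n(a)$ has a $K'$-power-free factor
$z=W_{n-2}(e)$ of length $\asymp g'(n)$. So for a large fixed $t$ and all
large $n$, the word $z$ does not occur in the factor $W_{n-t}(a)$ of $W_n(a)$.
Any period $p$ of $W_n(a)$ must then satisfy $p+|z|>|W_{n-t}(a)|$. Since
$g'=o(g_a)$, this gives (\ref{term}).
\end{proof}

\section{Overlaps}

In this section and the next we fix a tame normal system. Place $W_m(b)$ at
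position $0$ and $W_n(a)$ at some position, the \emph{offset}. This is an
\emph{$\eps$-overlap} if the two words agree on an interval of length at least
$\eps\max(|W_n(a)|,|W_m(b)|)$. It is an \emph{embedding} if it is an
occurrence of $W_n(a)$ in $W_m(b)$. An embedding has \emph{size} $|W_n(a)|$
and \emph{ratio} $|W_m(b)|/|W_n(a)|$.

\begin{lemma}\label{overlap}
Let $\eps>0$.
\begin{itemize}
\item[(a)] If $a$ and $b$ have $\eps$-overlaps with $n$ arbitrarily large,
then $g_a(\rho n)\asymp g_b(n)$ for some rational $\rho>0$.
\item[(b)] For each growth type $g$ there is a finite set $\F_\eps\subset\E$
such that every $\eps$-overlap with $g_a=g_b=g$ and $n$ large has offset
$f(n)$ for some $f\in\F_\eps$. For each $f\in\F_\eps$, the quotient
$f(n)/g(n)$ converges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_0$ serve for all single letters in Lemma~\ref{block}. In an interval of
agreement choose a block of $W_m(b)$, and inside it a block of $W_n(a)$. This
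gives an embedding of ratio at most $C_0$ between blocks of bounded depth and
of types $g_a,g_b$. So it suffices to treat such embeddings.

\emph{Descent.} Given one of large size $r$, take $M$ disjoint intervals of
length $R=\lfloor r/M\rfloor$ in the occurrence, and make the same choice in
each. We obtain $M$ embeddings of ratio at most $C_0$, between words of
lengths in $[R/C_0^2,R]$. The number of different embeddings of this kind is
bounded independently of $R$. Indeed, boundedly many levels are possible, and
two occurrences of a word $z$ in a block are at least $|z|/K$ apart. Fix
$M\ge2$ larger than this bound. Then some embedding of a word $W_{n'}(a')$ in
a word $W_{m'}(b')$ appears twice.

Let $u$ be the factor of $\sigma^{n-n'}(a)$ that begins at the first of these
two letters $a'$ and stops just before the second. Let $\alpha$ be the prefix
preceding it. Define $v$ and $\beta$ in the same way for $b'$. Let $y$ be the
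prefix of $W_{m'}(b')$ before the embedded word, and let $y_{\rm old}$ be the
corresponding prefix of $W_m(b)$. Then
\begin{equation}\label{conj}
y\,W_{n'}(u)=W_{m'}(v)\,y,\qquad
y_{\rm old}\,W_{n'}(\alpha)=W_{m'}(\beta)\,y.
\end{equation}
The depths $n-n'$ and $m-m'$ are positive and bounded. For large $r$, both
$a'$ and $u$ have type $g_a$, while $b'$ and $v$ have type $g_b$. Thus the
\emph{label} $(n-n',m-m',\alpha,\beta,u,v)$ of this step belongs to a fixed
finite set. We can repeat the descent as long as the size stays large.

(a) Write $g_a(n)=(n+1)^d\lambda^n$ and $g_b(n)=(n+1)^{d'}\mu^n$. Let
$n_i,m_i$ be the levels after $i$ steps. Taking lengths in (\ref{conj}) gives
$$n_i\log\lambda-m_i\log\mu+d\log n_i-d'\log m_i=\kappa_i+o(1),$$
where $\kappa_i$ depends only on the label. Two equal labels occur within a
bounded number of steps. Subtracting their equations gives
$q\log\lambda-q'\log\mu=o(1)$ with bounded positive integers $q,q'$. Hence
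$\log\lambda/\log\mu$ is rational, and $n_i\log\lambda-m_i\log\mu$ lies in a
discrete subgroup of $\mathbb R$. Since $m_i/n_i\to\log\lambda/\log\mu$, the
number $(d-d')\log n_i$ is within $o(1)$ of a fixed finite union of cosets of
this subgroup. But $n_i$ decreases in bounded steps from $n$ to $\sqrt n$, so
the numbers $\log n_i$ are $o(1)$-dense in a long interval. Thus $d=d'$.

(b) Now $m'-n'$ is bounded, and we add it to the label. Work in the free group
on $\Delta$, with unknowns $y$ and $X_c,Y_c$ for $c\in A$. Write $X(u)$ for
the product of the $X_c$ along $u$, and similarly $Y(u)$. A label $\gamma$
determines the equation $yX(u)=Y(v)y$ and the map
$$\Phi_\gamma:\quad X_c\mapsto X(\sigma^{n-n'}(c)),\quad
Y_c\mapsto Y(\sigma^{m-m'}(c)),\quad y\mapsto Y(\beta)\,y\,X(\alpha)^{-1}.$$
By (\ref{conj}), the tuple $((W_{n'}(c))_c,(W_{m'}(c))_c,y)$ satisfies the
equation, and $\Phi_\gamma$ sends it to the tuple of the previous, larger,
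embedding.

For a word $\omega=\gamma_1\cdots\gamma_j$ of labels, let $V(\omega)$ be the
set of tuples $x$ such that $\Phi_{\gamma_{i-1}}\cdots\Phi_{\gamma_1}(x)$
satisfies the equation of $\gamma_i$ for $1\le i\le j$. Call a word
$\psi\omega$ a \emph{loop} if $\psi$ and $\omega$ are nonempty, $\omega$ is a
prefix of $\psi\omega$, and $V(\psi\omega)=V(\omega)$. The composite
$\Phi_\psi$ of the maps along $\psi$ then sends $V(\omega)$ into itself.

There is a $T$ such that every word of $T$ labels contains a loop. Otherwise,
by compactness, some recurrent infinite word would contain none. By \cite{Gu},
the sets $V$ of its prefixes are constant from some nonempty prefix $\omega$
on. A second occurrence of $\omega$ then gives a loop.

Descend $T$ steps from a large embedding, and read the labels upwards. We find
a loop $\psi\omega$ and an embedding whose tuple lies in $V(\omega)$. The map
$\Phi_\psi$ raises both levels by the same number $q$, because labels record
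the difference of the levels. Iterate it. For all $n$ in a progression of
difference $q$, we get group elements $y_n$ with
$$y_nW_n(u)=W_m(v)y_n,\qquad y_{n+q}=W_m(\beta')\,y_n\,W_n(\alpha')^{-1}.$$
Here $m-n$ and the words $u,v,\alpha',\beta'$ depend only on $\psi$. Choose
$F_\psi\in\E$ with
\begin{equation}\label{diff}
F_\psi(n+q)-F_\psi(n)=|W_m(\beta')|-|W_n(\alpha')|.
\end{equation}
Then $F_\psi/g$ converges, and the exponent sum of $y_n$ is
$F_\psi(n)+\kappa$ for a constant $\kappa$.

If $yU=Vy$ in a free group, with $U,V$ nonempty positive words, then $y$ is a
prefix of a power of $V$ or the inverse of a suffix of one. So $U$ is the
cyclic shift of $V$ by the exponent sum of $y$. Now suppose that two
embeddings lead to the same $\psi$ and the same residue class modulo $q$, with
constants $\kappa\ne\kappa'$. For all large $n$ in the class, $W_n(u)$ is then
invariant under the cyclic shift by $\kappa-\kappa'$. This contradicts
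tameness. Hence only finitely many functions $F_\psi+\kappa$ arise. The
original offset is obtained from one of them by at most $T$ uses of the second
equation in (\ref{conj}).
\end{proof}

\begin{corollary}\label{rigid}
Let $a,b$ be prolongable. Suppose that the prefix of $\xi_b$ of length $L_k$
occurs in $\xi_a$ at position $e_k$, where $L_k/(e_k+1)\to\infty$. Then
$(e_k)$ is bounded.
\end{corollary}

\begin{proof}
Suppose $e_k\to\infty$ along a subsequence. By Lemma~\ref{overlap}(a) we may
assume $g_a=g_b$, by working in the disjoint union of two powers of the
system. There is a fixed $\eps$ such that $W_n(b)$ at offset $e_k$ against
$W_n(a)$ is an $\eps$-overlap, for a range of consecutive large $n$ whose
length tends to infinity with $k$. So $e_k=f(n)=f(n+t)$ for some such $n$,
some $f\in\F_\eps$, and some $t$ with $1\le t\le|\F_\eps|$. One pair $(f,t)$
occurs infinitely often. Then $f=f(\cdot+t)$, so $f$ is constant, a
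contradiction.
\end{proof}

\section{Comparing two rows of blocks}\label{rows}

Fix a growth type $g(n)=(n+1)^d\lambda^n$. Letters and blocks of type $g$ are
\emph{heavy}, and those of smaller type are \emph{light}. A \emph{comparison}
consists of the following data:
\begin{itemize}
\item two \emph{rows}, namely $W_n(u)$ at position $f(n)$ and $W_n(v)$ at
position $0$, where $u,v$ have type $g$, $f\in\E$, and $f/g$ converges;
\item an infinite set $S\subseteq\mathbb N$;
\item a nonempty open interval $Z\subset\mathbb R$, the \emph{zone}, such that
for each compact $J\subset Z$ and all large $n\in S$, both rows are defined
and agree on $g(n)J$.
\end{itemize}
Words placed at a nonintegral offset are deemed not to agree.

The endpoints of a block of fixed depth $t$ are functions in $\E$. Divide by
$g(n)$ and let $n\to\infty$. A heavy block with letter $a$ becomes a
\emph{tile} of length $\lambda^{-t}\nu(a)$, and a light block becomes a point.
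The endpoints of tiles are \emph{cuts}. At each cut of a row sits a maximal
run of light blocks, possibly empty, which we call its \emph{connector}. By
(N2), the interval occupied by a connector does not change when $t$ increases.

A \emph{cell} of depth $t$ is a pair of heavy blocks of depth $t$, one in each
row, whose tiles meet in an interval of positive length. Its \emph{width} is
$\lambda^t$ times that length. Its \emph{shape} is $(a,b,f')$, where $a,b$ are
the two letters and $f'\in\E$ gives the offset as a function of the level. A
shape \emph{matches at level $j$} if $W_j(a)$, placed at $f'(j)$, agrees with
$W_j(b)$ wherever both are defined.

Let $\nu_-$ and $\nu_+$ be the least and greatest values of $\nu$ on heavy
letters. A cell is \emph{inner} if its interval lies in $\overline Z$ and
$3\nu_+\lambda^{-t}\le|Z|$. The cells of depth $t+1$ inside an inner cell, its
\emph{children}, are again inner.

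\begin{lemma}\label{cells}
Over all comparisons, inner cells have only finitely many shapes. In
particular their widths are at least some $\eta>0$. Moreover:
\begin{itemize}
\item[(a)] If tiles of both rows start at $\theta$, and $Z$ contains an
interval $(\theta,\theta')$, then the left ends of the two blocks differ by a
constant. The same holds on the other side.
\item[(b)] If $\theta\in Z$ is a cut of one row, and is not a cut of the other
at any depth, then its connector is empty.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{overlap}(b), for each $x>0$ there are finitely many shapes of
cells whose interval meets $Z$ in length at least $x\lambda^{-t}$. So we need
a lower bound on the width $x$ of an inner cell. Suppose $x<\nu_-/2$. Then one
tile $I$ ends where the cell ends, and the other tile $I'$ begins where it
begins. The zone extends at least $\nu_+\lambda^{-t}$ beyond the cell on one
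side, say the left. The tile preceding $I'$ meets $I$, inside $Z$, in length
at least $\nu_-\lambda^{-t}/2$. This second cell has one of finitely many
shapes, and its shape determines $x$.

(a) Let $e\in\E$ be the difference of the left ends. By (N2) it is the offset
of the cell starting at $\theta$ at every large depth $t$. So the shifts
$e(\cdot+t)$ lie in a finite set, and (\ref{const}) applies.

(b) Let $e\in\E$ be the length of the connector. At each large depth $t$, the
two cells adjacent to $\theta$ share their block in the other row. Their
shapes therefore determine $e(\cdot+t)$. So $e$ is constant, and by (N1) it is
zero.
\end{proof}

The \emph{gap} at a cut $\theta\in Z$ is the smallest interval containing the
connectors of both rows, an empty connector counting as a point. In case (b)
the gap is empty. At any depth, the positions between two consecutive cells
lie in the gap at their common endpoint.

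\begin{lemma}\label{period}
There is a $P\ge1$, depending only on the system, with the following
properties.
\begin{itemize}
\item[(a)] The set of levels at which the shape of an inner cell matches is
eventually $P$-periodic.
\item[(b)] Let nonempty words $W_n(e)$ and $W_n(e')$ be placed so that their
left ends differ by a constant, and so do their right ends. The set of $n$ for
which they agree wherever both are defined is eventually $P$-periodic. If it
is infinite, then $\Sp(e)=\Sp(e')$.
\item[(c)] If a tile with letter $a$ lies in $\overline Z$, then $\Sp(a)$ is
contained in the spectrum of the other row.
\item[(d)] Let $S$ lie in one residue class modulo $P$. For compact
$J\subset Z$, the rows agree on $g(n)J$ for all large $n$ in that class. This
also holds for $J=[0,\phi]$ with $\phi\in Z$, provided that $f=0$, that $Z$
starts at $0$, and that the rows agree on $g(n)J$ for large $n\in S$.
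\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $g$, which in (b) is the common type of $e$ and $e'$. Let
$P'$ serve for all smaller types.

Consider a gap. By Lemma~\ref{cells}, its two connectors are both empty, or
are light words placed as in (b). The rest of the gap is within constant
distance of a block boundary in each row, so its letters are eventually
independent of $n$. Hence agreement on the gap is an eventually $P'$-periodic
condition.

(a) An inner cell is the union of its children, the gaps between them, and
possibly a short interval at each end. By Lemma~\ref{cells}(a), these end
intervals have constant length and adjoin a block boundary in each row. So for
large $j$, a shape matches at level $j$ if and only if the shapes of its
children match at level $j-1$ and a condition on $j\bmod P'$ holds. There are
finitely many shapes. The set of those matching at level $j$ is therefore
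eventually periodic in $j$, with a period $P$ that we take to be a multiple of
$P'$.

(c) The type $g$ occurs in both rows. Any light descendant of $a$ occurs in a
connector at a cut interior to the tile. By Lemma~\ref{cells} and the
induction hypothesis, the other row has a connector there with the same
spectrum.

(b) If the set is finite there is nothing to prove. Otherwise take it as $S$,
and take the whole interior of the rows as $Z$. By hypothesis and
Lemma~\ref{cells}(a), the two initial connectors are both empty or are placed
as in (b), and so are the two final connectors. So they can be treated like a
gap. At a large depth, the common part of the rows is a finite union of inner
cells and gaps, which gives periodicity. The spectra are equal by (c) and the
induction hypothesis for the end connectors.

(d) Cover $g(n)J$ by inner cells and gaps that stay within a slightly larger
compact subinterval of $Z$. For $J=[0,\phi]$, also use the cells reaching back
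to $0$ and the initial connectors, as in (b). The rows agree on each of these
pieces for large $n\in S$, and hence for all large $n$ in the class.
\end{proof}

The next lemma locates the end of an agreement, up to an error $o(g)$.

\begin{lemma}\label{point}
Let $S$ lie in one class modulo $P$, let $Z=(\theta_0,\theta)$, and suppose
that no interval $(\theta_0,\theta')$ with $\theta'>\theta$ is a zone. On some
progression containing infinitely many elements of $S$, there is a position
$\pi(n)$ with $\pi(n)/g(n)\to\theta$ such that:
\begin{itemize}
\item[(i)] $\pi(n)$ splits each row into two HD0L sequences, which are
$\Gamma$-sequences if $\Sp(u)\cup\Sp(v)\subseteq\Gamma$;
\item[(ii)] for $\phi\in Z$ and large $n$ in the progression, the rows agree
from $g(n)\phi$ to $\pi(n)$;
\item[(iii)] if a tile ends at $\theta$, then $\pi(n)$ differs by a constant
from the right end of its block.
\end{itemize}
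\end{lemma}

\begin{proof}
For large $t$, let $Q_t$ be the cell of depth $t$ containing the points just
to the left of $\theta$. Write its left endpoint as $\theta-x_t\lambda^{-t}$,
so that $x_t>0$. If $x_t<\eta/\lambda$, then no cut of depth $t+1$ lies
strictly between this endpoint and $\theta$, since there would be an inner
cell of width less than $\eta$. In that case $x_{t+1}=\lambda x_t$. Hence
$x_t\ge\eta/\lambda$ infinitely often, and for those $t$ the shape of $Q_t$
lies in a finite set. Choose large $t<t'$, congruent modulo $P$, such that
$Q_t$ and $Q_{t'}$ have the same shape $(a,b,f')$.

We claim that $x_t=x_{t'}$. Suppose one is larger. By Lemma~\ref{period}(d),
the agreement in that cell holds at all large levels of the relevant class
modulo $P$. The other cell has the same shape, and its levels lie in the same
class. So in the other cell the rows agree beyond $\theta$, contrary to
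hypothesis.

Put $q=t'-t$. The position of $Q_{t'}$ in $Q_t$ gives factorizations
$\sigma^q(a)=\alpha a\beta$ and $\sigma^q(b)=\alpha'b\beta'$. For large $j$,
these place the instance of the shape at level $j$ inside its instance at
level $j+q$. Fix a large $j_0$, congruent modulo $q$ to $n-t$ for infinitely
many $n\in S$. Mark the left end of the instance at level $j_0$, and follow
the mark through the instances at levels $j_0+kq$. Inside $Q_t$, this defines
$\pi(n)$ for $n=t+j_0+kq$. The mark splits $W_{j_0+kq}(a)$ as $r_ks_k$, where
\begin{equation}\label{ramp}
r_{k+1}=W_{j_0+kq}(\alpha)\,r_k,\qquad s_{k+1}=s_k\,W_{j_0+kq}(\beta),
\end{equation}
and similarly for $b$. This proves (i).

Let $y_k$ be the distance from the left end of the instance to the mark,
divided by $g(j_0+kq)$. Then
$y_{k+1}=x_t-\lambda^{-q}x_{t'}+\lambda^{-q}y_k+o(1)$. So $y_k\to x_t$, and
$\pi(n)/g(n)\to\theta$. By Lemma~\ref{period}(d), if $j_0$ is large enough,
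the rows agree between the left ends of any two successive instances. This
gives (ii). Finally, if a tile of the first row ends at $\theta$, then $\beta$
is empty by (N2), and $s_k$ is constant. The second row is treated likewise,
proving (iii).
\end{proof}

\section{Computing the longest common prefix}

Two sequences can produce the same words at different speeds. For instance, if
$\mu$ is the Thue--Morse morphism, then $\mu^n(0)$ is a prefix of
$\mu^{2n}(0)$. So the proof below sometimes has to slow a letter down. The
spectrum ensures that this creates no new growth types.

\begin{theorem}\label{lcp}
Let $(x_n)$ and $(y_n)$ be tame HD0L sequences. One can compute finitely many
progressions containing all large $n$, and on each of them an HD0L
presentation of the longest common prefix $\lcp(x_n,y_n)$. On each
progression, $x_n$ is a prefix of $y_n$ always or never, and we can tell
which. The same holds with $x$ and $y$ exchanged.
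\end{theorem}

\begin{proof}
Append different new letters to $x_n$ and $y_n$, so that there is always a
mismatch. A \emph{certificate} on a progression is a finite chain of pairs of
HD0L sequences, starting with $(x,y)$. Each step is of one of two kinds:
\begin{itemize}
\item \emph{cancellation} passes from $(rx',ry')$ to $(x',y')$, where
$r,x',y'$ are HD0L;
\item \emph{truncation} replaces one member $r_kW_{ik+j}(a)s_k$ by
$r_kW_{i'k+j'}(a)$, where $r,s$ are HD0L, $a$ is prolongable, $i'\le i$, and
$j'\le j$.
\end{itemize}
The members of the last pair must begin with constant words $zc$ and $zc'$,
for distinct letters $c,c'$. The longest common prefix is then the product of
the cancelled sequences, followed by $z$. The letters $c,c'$ show whether an
end marker was reached.

Certificates can be checked, because equality of HD0L sequences is decidable,
and the prefixes of a fixed length of the words $W_n(a)$ obey a finite-state
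recursion. So we enumerate certificates until their progressions contain all
large $n$. By the covering principle, it suffices to prove the following
claim: \emph{for each infinite set $S$ on which $x_n$ and $y_n$ have a
mismatch, there is a certificate on a progression containing infinitely many
elements of $S$.}

Fix $\Gamma$ such that $x,y$ are $\Gamma$-sequences, and put
$L_n=|\lcp(x_n,y_n)|$. We use induction on the number of $g\in\Gamma$ such
that $g(n)=O(L_n)$ on some infinite subset of $S$. We freely pass to
progressions and to infinite subsets of $S$. All estimates are along $S$, and
we assume that the ratios of lengths considered below have limits in
$[0,\infty]$.

If $L_n$ is bounded, the finite-state recursion gives a certificate with no
steps. So let $L_n\to\infty$. By Lemma~\ref{normal}, write $x_n=W_n(u)$ and
$y_n=W_n(v)$ over a tame normal system with growth types in $\Gamma$. Call a
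letter $a$ \emph{large} if $g_a(n)/L_n\to\infty$. Let $u',v'$ be the longest
prefixes of $u,v$ without large letters, and let $a,b$ be the letters
following them, if any. After applying $\sigma$ once, we may assume that $a$
and $b$ are prolongable. Put $i_n=|W_n(u')|$ and $j_n=|W_n(v')|$; both are
$O(L_n)$. Say that $a$ is \emph{entered} if $\lim i_n/L_n<1$, and similarly
for $b$.

Suppose that one of them is entered. By symmetry we may assume that $a$ is
entered and $i_n\le j_n$. If $j_n-i_n=o(L_n)$, then $b$ exists and is entered.
Corollary~\ref{rigid} shows that $j_n-i_n$ is bounded, so we may take it to be
constant. Then $\xi_b$ is the suffix of $\xi_a$ at that position. This is
impossible, since the mismatch lies inside both $W_n(a)$ and $W_n(b)$.

Hence a prefix of $\xi_a$ of length $\asymp L_n$ occurs in $W_n(v')$ at
position $i_n$. So $L_n\asymp g(n)$, where $g$ is the type of $v'$. By
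Lemma~\ref{overlap}(a), $g_a(\rho n)\asymp g(n)$ for a rational $\rho$, and
$\rho<1$ because $a$ is large. Truncate $x_n$ to
$$W_n(u')\,W_{\lfloor\rho n\rfloor+C}(a),$$
with $C$ large enough that the mismatch survives for $n\in S$. On a
progression, the last factor is given by a prolongable letter $a'$ of type $g$
in a slower copy of the system. We may take the union of the two systems to be
normal. Compare $a'$, at position $i_n$, with $v'$. The zone starts at the
left end of the tile of $a'$, so its closure contains a smaller tile with the
same letter. By Lemma~\ref{period}(c),
$\Sp(a')\subseteq\Sp(v')\subseteq\Gamma$. Thus the truncated sequence is a
$\Gamma$-sequence without large letters. If $b$ is entered, truncate $y$ in
the same way.

Now no large letter is entered. So $i_n$ and $j_n$ are at least
$(1-o(1))L_n$, and $u',v'$ have a common type $g\in\Gamma$ with
$g(n)\asymp L_n$. Compare $u'$ and $v'$ at offset $0$, with zone
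$(0,\lim L_n/g(n))$. This zone cannot be extended. Lemmas~\ref{point}
and~\ref{period}(d) give $\Gamma$-sequences with $x=rx'$ and $y=ry'$ on a
progression, where $L_n-|r_n|=o(g(n))$. Cancel $r$. The type $g$ is no longer
counted, so the induction hypothesis applies to $(x',y')$.
\end{proof}

We record one more fact from this proof.
\begin{equation}\label{order}
\begin{minipage}{0.85\textwidth}
For tame $\Gamma$-sequences, if $|\lcp(x_n,y_n)|\to\infty$ along an infinite
set, then on an infinite subset it is $\asymp g(n)$ for some $g\in\Gamma$.
\end{minipage}
\end{equation}

\begin{corollary}\label{cut}
Let $a$ be a letter of a tame normal system, and let $(y_n)$ be a tame HD0L
sequence with $|y_n|=O(g_a(n))$. Suppose that an occurrence of $W_n(a)$ in
$y_n$ is given for each $n$ in an infinite set $S$. Then on some progression
there is an HD0L factorization $y_n=r_ns_n$ such that $r_n$ always ends with
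$W_n(a)$, and this is the given occurrence for infinitely many $n\in S$.
\end{corollary}

\begin{proof}
Put $a$ and $y$ in a common normal system. By Lemma~\ref{overlap}(b), on an
infinite subset of $S$ the occurrences form a comparison whose zone is the
interior of the tile of $a$. Apply Lemma~\ref{point}. By (iii), we can move
the splitting point a constant distance to the end of the occurrence. By the
mirror image of Theorem~\ref{lcp}, the set of $n$ for which $r_n$ ends with
$W_n(a)$ is eventually periodic.
\end{proof}

\section{Computing the long repetitions}

Lemma~\ref{overlap} was not effective. Theorem~\ref{lcp} lets us repair this.
A \emph{family of embeddings} is an HD0L factorization $W_{m(k)}(b)=r_ks_k$,
$k\ge0$, in which $r_k$ always ends with $W_{n(k)}(a)$. Here $m(k)$ and $n(k)$
are increasing affine functions, and the two blocks are required to have the
same growth type in $k$. Such families can be effectively enumerated.

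\begin{lemma}\label{list}
Given a tame normal system and $C>0$, one can compute finitely many families
of embeddings and finitely many single embeddings that together include all
embeddings of ratio at most $C$.
\end{lemma}

\begin{proof}
Increase $C$ so that it exceeds $C_0$ and is a computable transcendental
number. Call a list \emph{complete} if it has the required property.

A complete list exists. Consider an infinite set of embeddings of ratio at
most $C$. By Lemma~\ref{overlap}(a), infinitely many of them have the same
letters and have their levels $(n,m)$ on one line of positive rational slope.
By Corollary~\ref{cut}, infinitely many of these lie in one family. Now use
the covering principle.

It remains to recognize a complete list. Apply Lemma~\ref{block} twice in the
first half of an occurrence. This gives computable $L$ and $T$ such that every
embedding of ratio at most $C$ and size at least $L$ induces a smaller
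embedding, of ratio at most $C_0$, between blocks of depth at most $T$. Call a
placement of two words a \emph{parent} of an embedding if it induces that
embedding between blocks of depth at most $T$. By induction on size, a list is
complete if and only if it contains
\begin{itemize}
\item all embeddings of ratio at most $C$ and size less than $L$, and
\item every parent of a listed embedding that is itself an embedding of ratio
at most $C$.
\end{itemize}

The parents of the members of a family form finitely many sequences of
placements. In each, the point between $r_k$ and $s_k$ splits both words into
HD0L sequences. So Theorem~\ref{lcp} and its mirror image determine the
eventually periodic set of $k$ for which the parent is an embedding. Its ratio
tends effectively to an algebraic number or to infinity, so we can also
determine when the ratio is at most $C$.

Now search for finitely many progressions, containing all but finitely many of
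the relevant $k$, on each of which the parents coincide with members of a
listed family under an affine change of index. Such a coincidence is an
identity of levels and offsets, that is, of linear recurrence sequences, and
can be checked. If the list is complete, the search succeeds, by
Skolem--Mahler--Lech. The finitely many remaining parents are checked
directly. We run this test on all lists in parallel.
\end{proof}

Call an integer LRS \emph{steady} if it is asymptotic to a positive multiple
of a growth type. A \emph{family of repetitions} is a set of repetitions of
the form
\begin{equation}\label{family}
\bigl(p_1(k)+p_2(N),\ \ell_1(k)+\ell_2(N)\bigr),\qquad
k\ge0,\quad N_1(k)\le N\le N_2(k).
\end{equation}
Here $p_1,\ell_1$ are steady, $p_2,\ell_2$ are steady or zero, and
$N_1\le N_2$ are increasing affine functions with integer values. The family
has \emph{one index} if $p_2=\ell_2=0$. We say that $(p',\ell')$
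\emph{dominates} $(p,\ell)$ if $p'\le p$ and $\ell'\ge\ell$.

\begin{theorem}\label{reps}
Let $\w$ be morphic with $c(\w)<\infty$, and let $\eps>0$ be rational. One can
compute $L$ and finitely many families of repetitions of $\w$ such that every
repetition with $\ell\ge\max(L,\eps p)$ is dominated by a member of one of
them. In the quasi-uniform case all the families have one index.
\end{theorem}

\begin{proof}
Write $\w=\lim W_n(u_0)$ over a tame normal system. Take a repetition with
$\ell\ge\eps p$ and $\ell$ large, occupying an interval $I$. Whenever we
discard cases below, they will have $\ell$ less than a computable bound.

\medskip\noindent\emph{Step 1: a frame for $I$.}
Take the lowest node containing $I$. Let $c_1,\dots,c_j$, with $j\ge2$, be its
children that meet $I$, and let $N+1$ be their level. If the part of $I$ in
$c_1$ lies in the last child of $c_1$, call that child $a$. Otherwise let $a$
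be absent. Define $b$ symmetrically from $c_j$. Let $e$ be
$\sigma(c_2\cdots c_{j-1})$, preceded by $\sigma(c_1)$ if $a$ is absent and
followed by $\sigma(c_j)$ if $b$ is absent. Then $I$ lies in $W_N(aeb)$. The
\emph{frame} $aeb$ belongs to a computable finite set, and $W_N(aeb)$ is a
factor of $\w$ for every $N$.

Since $\sigma(a)$ ends with $a$, each $W_n(a)$ with $n\le N$ is a suffix of
$W_N(a)$. Let $W_{n_1}(a)$ be the shortest one containing the part of $I$ in
$W_N(a)$. Define the prefix $W_{n_2}(b)$ in the same way. We call
$W_{n_1}(a)$, $W_N(e)$, and $W_{n_2}(b)$ the left, middle, and right
\emph{parts}. By (N2), each has length $O(\ell)$, with a computable constant.

\medskip\noindent\emph{Step 2: two marked points.}
The first and last $\ell$ letters of $I$ form equal words. By
Lemma~\ref{block}, choose a block $B'$ in the first copy, and a block $B$
inside its translate in the second copy, with $|B|\ge\ell/C_0^2$. Each lies at
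bounded depth in one of the parts. Apart from finitely many cases, the
embedding of $B$ in $B'$ is the $k$th member of a family from
Lemma~\ref{list}. Mark the right end of $B$ and the corresponding point of
$B'$. The distance between the marks is $p$.

There are finitely many choices of the frame, the family, and the places of
$B,B'$ in the parts. Fix one, and let $g(k)$ be the growth type of $|B|$. The
level of a part containing $B$ or $B'$ is an increasing affine function of
$k$, and the mark splits that part into two HD0L sequences. We discard the
choice if such a part has growth type larger than $g$, or is assigned two
different affine functions, since then $k$ is effectively bounded. We call $N$
\emph{free} if neither block is in the middle part. It is then subject only to
being at least the levels of the marked parts. If $N$ is not free, we keep the
choice only if this inequality holds for large $k$.

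Conversely, all admissible values of $k$ and $N$ give two marks in a factor of
$\w$, each preceded by the word $B$. We check that they may be assumed
distinct and correctly ordered. If they lie in the left and right parts, their
distance is $p_1(k)+|W_N(e)|$, with $p_1$ steady on progressions. Otherwise
their signed distance $p_1(k)$ is a difference of lengths of tame HD0L
sequences, each $O(g(k))$. So $p_1(k)/g(k)$ has a computable limit on
progressions. Distinct occurrences of $B$ are at least $|B|/K$ apart. If the
limit is $0$, the LRS $p_1$ is therefore eventually zero, and hence zero
beyond its order. So we keep only the positive limits.

From each mark we read a \emph{continuation} to the right. It stops at the end
of the right part if the mark lies in that part, and otherwise at the end of
$W_N(aeb)$. Continuations to the left are defined symmetrically. Let $\ell'$
be the length of the longest common prefix of the two right continuations,
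plus that of the longest common suffix of the two left ones. Then $(p,\ell')$
is a repetition of $\w$, with $\ell'\ge|B|$. For the values of $k$ and $N$
that came from $I$, we have $\ell'\ge\ell$. It remains to compute $\ell'$.

If $N$ is not free, all continuations are HD0L in $k$, and Theorem~\ref{lcp}
gives families with one index.

In the quasi-uniform case we can always arrange this. In place of Step 1, take
the least $N$ for which all $W_N(c)$ have length at least $|I|$. Then $I$ lies
in some $W_N(e)$ with $|e|=2$ and $|W_N(e)|=O(\ell)$, and we use $e$ as the
frame.

\medskip\noindent\emph{Step 3: free $N$.}
By symmetry we treat only the right continuations. If both marks are in the
right part, these do not involve $N$. Otherwise they have the form $s_kX_N$
and $s'_kY_N$, where $X_N=W_N(eb)$, and either $Y_N$ is empty, or $Y_N=X_N$
and $|s'_k|>|s_k|$. Apply Theorem~\ref{lcp} to $s$ and $s'$. Where $s_k$ is
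not a prefix of $s'_k$, the answer is $\lcp(s_k,s'_k)$.

Suppose that $s'_k=s_kr_k$. The agreement covers $B$ and reaches the end of
the left part. So for a fixed $t$, the final block $W_{n_1-t}(a)$ occurs in
the part containing the other mark, followed there by $r_k$. By
Corollary~\ref{cut}, Skolem--Mahler--Lech applied to the lengths, and the
covering principle, $(r_k)$ is HD0L on progressions. We find presentations by
searching for the identity $s'=sr$.

The first letter $c$ of $eb$ is prolongable. Put $\xi=\xi_c$ and
$$E(N)=|\lcp(X_N,\xi)|,\qquad
D(k)=\begin{cases}|\lcp(r_k,\xi)|,&\text{if $Y_N$ is empty};\\
|\lcp(r_k\xi,\xi)|,&\text{if $Y_N=X_N$}.\end{cases}$$
Tameness gives $D(k)\le K|r_k|$. So Theorem~\ref{lcp} computes $D$ and $E$,
once we replace $\xi$ by $W_{Mk}(c)$ or $W_{MN}(c)$ with $M$ large enough to
outgrow $r_k$ and $X_N$. Among the three common prefix lengths of any three
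words, the two smallest are equal. Since also
$|\lcp(r_kX_N,r_k\xi)|>E(N)$ when $Y_N=X_N$, we obtain
$$|\lcp(s_kX_N,s'_kY_N)|=|s_k|+\min(D(k),E(N))
\quad\text{whenever }D(k)\ne E(N).$$

The functions $D$ and $E$ are lengths of HD0L sequences of prefixes of $\xi$,
and $E$ is unbounded. By Lemmas~\ref{normal} and~\ref{overlap}(a), on
progressions $E(N)\asymp g_c(\rho'N)$, while $D(k)$ is constant or
$\asymp g_c(\rho k)$. The numbers $\rho,\rho'$ are positive rationals, and all
constants are computable. If $D$ is constant, then $D<E$ for large $k$, since
$N$ grows with $k$. Otherwise there is a computable strip
$|\rho k-\rho'N|\le C$, with $D<E$ on one side and $D>E$ on the other. The
integer points of the strip lie on finitely many lines. On each line $N$ is
affine in $k$, and Theorem~\ref{lcp} applies directly.

Do the same on the left, and split $k$ and $N$ into residue classes. For large
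$k$, the lines divide the admissible values of $N$ into finitely many
intervals with affine endpoints. On each, the repetition has the form
(\ref{family}). On the one unbounded interval, $\ell'$ does not depend on $N$,
and the period is nondecreasing in $N$ once $k$ is large. There we keep only
the least $N$, which dominates the others.
\end{proof}

\section{Application to the critical exponent}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{finite} we may assume that $c(\w)<\infty$. In a normal system
for $\w$, take a letter $a$ in a lowest component. Some $\sigma^t(a)$ has a
factor $a\gamma a$. The words $W_n(a\gamma a)$ give repetitions whose
exponents tend to a computable limit greater than $1$. So we can find a
rational $\eps>0$ with $1+\eps<c_2(\w)$. Apply Theorem~\ref{reps}.

Along either \emph{edge} $N=N_1(k)$ or $N=N_2(k)$ of a family, both $p$ and
$\ell$ are steady. So the exponent converges effectively to a computable
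algebraic number. Let $\beta_*$ be the largest of these limits. Since
$p\to\infty$ along an edge, $\beta_*\le c_2(\w)$.

Next consider the reciprocal exponent $p/(p+\ell)$ throughout a family in
which $p_2,\ell_2$ are not both zero. Let $g'$ be the growth type of
$p_2+\ell_2$. Replace $p_2(N)$ and $\ell_2(N)$ by $\kappa g'(N)$ and
$\kappa'g'(N)$, where $\kappa=\lim p_2/g'$ and $\kappa'=\lim\ell_2/g'$. This
changes $p/(p+\ell)$ by an amount that tends effectively to $0$ as
$k\to\infty$, uniformly for $N\ge N_1(k)$. For fixed $k$, the new expression
is a fractional linear function of $g'(N)$, and so takes its minimum on an
edge.

Thus, given $\delta>0$, we can compute $k_0$ such that all members with
$k\ge k_0$ have exponent at most $\beta_*+\delta$. The other members are
finite in number. By domination, we can compute $L'$ such that every
repetition with $\ell\ge L'$ has exponent at most
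$\max(\beta_*+\delta,1+\eps)$. It follows that $c_2(\w)=\beta_*$, which proves
(a).

All factors of exponent greater than $c_2(\w)+\delta$ have length at most
$(1+1/\eps)L'$, and the factors of a given length of a morphic word can be
listed. This proves (b): for $\beta>c_2(\w)$ take $\delta<\beta-c_2(\w)$, and
for $\beta<c_2(\w)$ both kinds of power occur.

If the list in (b) is nonempty, its largest exponent is $c(\w)$. If it is
empty, then $c_2(\w)\le c(\w)\le c_2(\w)+\delta$. Taking
$\delta=1,\frac12,\frac13,\dots$ proves (c).
\end{proof}

Put $U=(c_2(\w)-1)p_1-\ell_1$ and $V=(c_2(\w)-1)p_2-\ell_2$. These are LRS
with real algebraic values. Apart from a finite check on short factors, the
equality $c(\w)=c_2(\w)$ says that in each family
\begin{equation}\label{two}
U(k)+V(N)\ge0\qquad\text{for all }k\ge0\text{ and }N_1(k)\le N\le N_2(k).
\end{equation}
By Theorem~\ref{main}(c), deciding (\ref{two}) is enough to compute $c(\w)$
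exactly.

\begin{proof}[Proof of Theorem~\ref{exact}]
(a) Consider the LRS in which each characteristic root has a positive integer
power that is real. This class is decidable. It is closed under sums,
differences, partial sums, interleaving, and affine changes of index. These
operations produce all the lengths of letters in the presentations that we
have constructed: see Lemma~\ref{normal}, equation (\ref{ramp}), and the
truncation step. So our searches still succeed if restricted to presentations
with lengths in this class. Then $U$ and $V$ belong to the class too.

On suitable residue classes, a real sequence in this class is monotone and of
constant sign beyond a computable index. So for large $k$, the minimum of
$V(N)$ is attained within a computable distance of an edge. This reduces
(\ref{two}) to finitely many sign questions for sequences in the class, and
these are decidable.

(b) The families have one index, so (\ref{two}) asks whether $U(k)\ge0$ for
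all $k$. Positivity over the real algebraic numbers reduces to Positivity over
the integers \cite{KKNOW}. Here is a direct argument for our case. Scale $U$
so that its values are algebraic integers in $\mathbb Q(c_2(\w))$, a field of
degree $d$, say. Choose $R\ge1$ so that all conjugates of $U(k)$ have modulus
at most $R^{k+1}$. Taking norms shows that $U(k)=0$ or
$|U(k)|\ge R^{-(d-1)(k+1)}$. Find an algebraic integer $\gamma>dR^d$ in this
field whose images under the other embeddings have modulus less than $1$. Then
${\rm Tr}(\gamma^{k+1}U(k))$ is an integer LRS with the same sign as $U(k)$.
It is simple if $U$ is simple. The reverse reduction is Theorem~\ref{hard}.

(c) We show that $p_1$ and $\ell_1$ are simple, apart from initial terms. All
letters have the same growth type $g$, so Lemma~\ref{normal} only passes to a
progression. Let $\E_0\subseteq\E$ be spanned by $1$ and the functions
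$\mu^n$, for the nonzero characteristic roots $\mu$ of the lengths. No $\mu$
is a root of unity, so partial sums of lengths along a progression lie in
$\E_0$.

A family describes a maximal interval of agreement, of length $\asymp g(N)$,
between two copies of $W_N(e)$ at offset $p_1$. Take any infinite set of its
levels $N$. By (\ref{diff}), on an infinite subset the offset is given by an
element of $\E_0$. By (\ref{ramp}), so is the point $\pi$ that
Lemma~\ref{point} places near the right end of the interval. The remaining
agreement has length $o(g)$, and so is bounded, by (\ref{order}) with
$\Gamma=\{g\}$. The same holds at the left end. Thus in every infinite set of
levels, $p_1$ and $\ell_1$ agree infinitely often with elements of $\E_0$. By
Skolem--Mahler--Lech and the covering principle, they are given by elements of
$\E_0$ on progressions. An interleaving of simple sequences is simple.
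\end{proof}

For a $k$-automatic word the families have one index, and the dominant roots
are powers of $k$. The leading coefficients of $p_1$ and $\ell_1$ are then
rational. So we recover the theorem of \cite{SS} that $c$ and $c_2$ are
rational or infinite, and computable.

\section{Hardness}

\begin{proof}[Proof of Theorem~\ref{hard}]
Write $u_n$ as the first coordinate of $M^nv$, where $M$ is a $d\times d$
integer matrix and $v\in\mathbb Z^d$. Take the alphabet
$$A=\{\#,z_1,z_2,z_3,a_1,\dots,a_d,b_1,\dots,b_d\}.$$
All images will have the form
$$\sigma(c)=c\,\#\#\,w_c\,c,$$
where $w_c$ is nonempty, does not contain $\#\#$, and neither begins nor ends
with $\#$.

Write Parikh vectors as formal sums of letters, and let $\bf 1$ be the sum of
all letters. Choose a large integer $H$, greater than the spectral radius of
$M$. We can choose the $w_c$ so that $\sigma(z_1)$, $\sigma(z_2)$, and each
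$\sigma(b_i)$ have Parikh vector $H{\bf 1}$, so that $\sigma(z_3)$ has vector
$2H{\bf 1}$, and so that $\sigma(a_i)$ has vector
$$H{\bf 1}+\sum_jM_{ij}(a_j-b_j)+v_i(z_1+z_2-z_3).$$
Now choose $K$ greater than $|A|+10$ and greater than all $|\sigma(c)|+1$ with
$c\ne\#$. Put $R_0=(b_1a_1)^Kb_1$. Let $w_\#$ be $z_1R_0z_1$ followed by one
copy of each letter other than $\#$. Every image contains every letter, so
$\sigma$ is primitive. Let $\w=\sigma^\omega(\#)$.

The difference $|\sigma^n(z_1z_2)|-|\sigma^n(z_3)|$ is $1$ for $n=0$, and $0$
afterwards. So the vectors $\delta_n=(|\sigma^n(a_i)|-|\sigma^n(b_i)|)_i$
satisfy $\delta_0=0$, $\delta_1=v$, and $\delta_{n+1}=M\delta_n$ for $n\ge1$.
In particular,
\begin{equation}\label{enc}
|\sigma^{n+1}(a_1)|-|\sigma^{n+1}(b_1)|=u_n.
\end{equation}

Let $R$ be an occurrence in $\w$, finite or infinite, of period $p$ and length
at least $Kp$, that cannot be extended with this period. We claim that
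$R=\sigma^n(R_0)$ and $p=|\sigma^n(b_1a_1)|$ for some $n$. We use induction on
$p$. A \emph{marker} is a factor $\#\#c$ with $c\ne\#$. Markers start exactly
one letter after the boundaries in the factorization $\w=\sigma(\w)$.

\medskip\noindent Case 1: $R$ contains no marker. Then it lies in a word
$\#w_c\,cc'\#\#$. This word has length less than $K$ if $c\ne\#$, and less
than $3K$ if $c=\#$. So $c=\#$ and $p\le2$. No letter occurs there $K$ times
in a row, so $p=2$. Then $R$ shares at least two letters with the occurrence
of $R_0$, and maximality gives $R=R_0$.

\medskip\noindent Case 2: $R$ contains a marker. The marker recurs with period
$p$ throughout $R$, so $R$ contains two boundaries at distance $p$. Between
them is the image of an occurrence of a word $t$, with $|t|<p$. Extend this
occurrence of $t$ as far as possible with period $|t|$, obtaining $R'$. Since
each $\sigma(c)$ begins and ends with $c$, the occurrence $\sigma(R')$ cannot
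be extended with period $p$. Thus $R=\sigma(R')$. Applying $\sigma$ preserves
the number of complete periods, so $|R'|\ge K|t|$. The induction hypothesis
applies to $R'$, and the claim follows.

\medskip
All the words $\sigma^n(R_0)$ occur in $\w$. Therefore
$$c(\w)=K+\sup_{n\ge0}\frac{|\sigma^n(b_1)|}{|\sigma^n(b_1a_1)|},\qquad
c_2(\w)=K+\limsup_{n\to\infty}\frac{|\sigma^n(b_1)|}{|\sigma^n(b_1a_1)|}.$$
We have $|\sigma^n(b_1)|\ge H^n$ and $u_n=o(H^n)$, so the quotient tends to
$\frac12$. It equals $\frac12$ at $n=0$. By (\ref{enc}), it never exceeds
$\frac12$ if and only if $u_n\ge0$ for all $n$.
\end{proof}

\section{Open problems}

We have not shown that $c(\w)$ is exactly computable for every morphic word.
By Theorem~\ref{hard}, that would require deciding the Positivity Problem.
Even with a Positivity oracle, a gap remains when letters grow at different
rates: we do not know whether the two-index inequalities (\ref{two}) reduce to
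ordinary Positivity. Such a reduction would extend Theorem~\ref{exact}(b) to
all morphic words.

Our algorithms use unbounded searches. It would be interesting to have
explicit bounds on the progressions and presentations in Theorem~\ref{lcp}.

\begin{thebibliography}{99}

\bibitem{Ba} F. Baccetti, The Skolem problem in arbitrary order and positivity
for simple recurrences, preprint, arXiv:2612.33319 (2026).

\bibitem{BGT} J. P. Bell, D. Ghioca, and T. J. Tucker, The dynamical
Mordell--Lang problem for Noetherian spaces, \emph{Funct. Approx. Comment.
Math.} 53 (2015), 313--328.

\bibitem{CLR} \'E. Charlier, J. Leroy, and M. Rigo, Asymptotic properties of
free monoid morphisms, \emph{Linear Algebra Appl.} 500 (2016), 119--148.

\bibitem{De} R. Devyatov, On factor complexity of morphic sequences,
\emph{Moscow Math. J.} 18 (2018), 211--303.

\bibitem{DMSS} C. F. Du, H. Mousavi, L. Schaeffer, and J. Shallit, Decision
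algorithms for Fibonacci-automatic words, with applications to pattern
avoidance, arXiv:1406.0670 (2014).

\bibitem{Du98} F. Durand, A generalization of Cobham's theorem, \emph{Theory
Comput. Syst.} 31 (1998), 169--185.

\bibitem{Du13} F. Durand, Decidability of the HD0L ultimate periodicity
problem, \emph{RAIRO Theor. Inform. Appl.} 47 (2013), 201--214.

\bibitem{ER} A. Ehrenfeucht and G. Rozenberg, Repetition of subwords in D0L
languages, \emph{Inform. Control} 59 (1983), 13--35.

\bibitem{Gu} V. S. Guba, Equivalence of infinite systems of equations in free
groups and semigroups to finite subsystems, \emph{Mat. Zametki} 40 (1986),
321--324.

\bibitem{HJ} K. He and W. Jian, Effective noncancellation and positivity for
simple linear recurrences, preprint, arXiv:2612.20630 (2026).

\bibitem{Ho} J. Honkala, A short solution for the HDT0L sequence equivalence
problem, \emph{Theoret. Comput. Sci.} 244 (2000), 267--270.

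\bibitem{KKNOW} T. Karimov, E. Kelmendi, J. Nieuwveld, J. Ouaknine, and
J. Worrell, The power of Positivity, in \emph{Proc. LICS 2023}.

\bibitem{KSS} M. Khodier, L. Schaeffer, and J. Shallit, Self-verifying
predicates in B\"uchi arithmetic, in \emph{Proc. CIAA 2025}.

\bibitem{Kr} D. Krieger, On critical exponents in fixed points of non-erasing
morphisms, \emph{Theoret. Comput. Sci.} 376 (2007), 70--88.

\bibitem{Le} C. Lech, A note on recurring series, \emph{Ark. Mat.} 2 (1953),
417--421.

\bibitem{MP} F. Mignosi and G. Pirillo, Repetitions in the Fibonacci infinite
word, \emph{RAIRO Inform. Th\'eor. Appl.} 26 (1992), 199--204.

\bibitem{MS} F. Mignosi and P. S\'e\'ebold, If a D0L language is $k$-power
free then it is circular, in \emph{Proc. ICALP 1993}, Lecture Notes in Comput.
Sci. 700, 507--518.

\bibitem{OW} J. Ouaknine and J. Worrell, Positivity problems for low-order
linear recurrence sequences, in \emph{Proc. SODA 2014}, 366--379.

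\bibitem{Pa} J.-J. Pansiot, Complexit\'e des facteurs des mots infinis
engendr\'es par morphismes it\'er\'es, in \emph{Proc. ICALP 1984}, Lecture
Notes in Comput. Sci. 172, 380--389.

\bibitem{SS} L. Schaeffer and J. Shallit, The critical exponent is computable
for automatic sequences, \emph{Internat. J. Found. Comput. Sci.} 23 (2012),
1611--1626; arXiv:1104.2303.

\bibitem{So} B. Solomyak, Dynamics of self-similar tilings, \emph{Ergodic
Theory Dynam. Systems} 17 (1997), 695--738.

\end{thebibliography}
\end{document}
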